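\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\tV}{\tilde V}
\newcommand{\tB}{\tilde B}
\newcommand{\tS}{\tilde S}
\newcommand{\tD}{\tilde D}
\newcommand{\tT}{\tilde T}
\newcommand{\CB}{\overline{C}_B}
\newcommand{\CBd}{\overline{C}{}_B^{\,d}}
\DeclareMathOperator{\Pic}{Pic}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title{On divisor classes and 2-torsion of double solids:\\
short proofs and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\tV$ be the big resolution of a double solid with nodal branch
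surface $B$. Endra\ss\ described generators of $H^2(\tV,\ZZ)$ by means of
contact surfaces with superisolated singularities, and determined the
2-torsion of $H^*(\tV,\ZZ)$ when $B$ is a quartic. An 11-nodal quartic
shows that the condition on the singularities cannot be met in general.
We derive the generation theorem without that condition directly from the
norm map. We then prove the theorem on quartics in full, with no
classification of codes, no theory of symmetroids and no computer.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $B=\{f=0\}\subset\PP_3(\CC)$ be a surface of even degree $b$ whose
singular locus $\sS$ consists of $\mu$ nodes, and let
$\pi\colon V=\{y^2=f\}\to\PP_3$ be the associated double solid. Write
$\sigma\colon Y\to\PP_3$ for the blowup of $\sS$, $E_P$ for its
exceptional planes and $H$ for the pullback of a general plane. A tilde
denotes a proper transform. Blowing up the nodes of $V$ gives a smooth
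double cover $p\colon\tV\to Y$ branched along $\tB$. Let $\tau$ be its
involution and $R\cong\tB$ its ramification surface. We put
\[
 F=p^*H,\qquad Q_P=p^*E_P,\qquad h=H|_{\tB},\qquad e_P=E_P|_{\tB},
\]
and $e_w=\sum_{P\in w}e_P$ for $w\subseteq\sS$.

We take three standard facts for granted (see \cite{At,Cl}): $\tB$ and
$\tV$ are simply connected, $h$ is not divisible by 2, and
$\Pic\tV=H^2(\tV,\ZZ)$. In particular the last group is free. The classes
$F$ and $Q_P$ span $I=p^*H^2(Y,\ZZ)$, and the rank $d$ of
\[
 C=H^2(\tV,\ZZ)/I
\]
is the \emph{defect} of $V$. The \emph{code} of $B$ is
\[
 \CB=\ker\bigl(H^2(Y,\FF)\to H^2(\tB,\FF)\bigr).
\]
An element $sH+\sum_{P\in w}E_P$ of $\CB$ is determined by the set $w$,
and we identify the two. These sets are called \emph{even}: strictly even
if $s$ is even, weakly even if $s$ is odd. They are added by symmetric
difference. A surface $S\not\supset B$ is a \emph{contact surface cutting
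out} $w$ if $\sigma^*S|_{\tB}=2\Delta+e_w$ for some divisor $\Delta$. An
irreducible surface $S\neq B$ \emph{splits} if $p^*\tS=S'+\tau S'$ for a
prime divisor $S'$.

We are concerned with two theorems of Endra\ss\ \cite{En}, numbered as in
the arXiv version.
\begin{itemize}
\item[(G)] \cite[theorem 2.5]{En}. The group $H^2(\tV,\ZZ)$ is generated
by $F$, the $Q_P$ and components $S_1',\dots,S_d'$ over split contact
surfaces $S_i$, which cut out a given basis of a certain subcode
$\CBd\subseteq\CB$. Here $\tS_i.\tB=2\tD_i$, and $\tD_i$, $S_i'$ and
$\tS_i$ are all smooth.
\item[(Q)] \cite[theorem 3.6]{En}. For $b=4$ there is 2-torsion in
$H^*(\tV,\ZZ)$ exactly when $\mu=10$ and $\CB=\{0,\sS\}$, and then it has
rank 2.
\end{itemize}
\emph{Statement} (G) \emph{is false as it stands.} In general the $\tS_i$
cannot be chosen smooth, nor even the $S_i$ normal
(proposition~\ref{prop:counter}). We prove all its other assertions, for
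suitably chosen $S_i$ (theorem~\ref{thm:gen}). Statement (Q) is proved at
full strength (theorem~\ref{thm:quartic}). No result of \cite{En} is
assumed.

The proof of (Q) in \cite{En} lists the codes of all nodal quartics, and
treats ten nodes by the theory of symmetroids, Clemens' defect formula and
a Macaulay computation. For a modern account of these codes see
\cite{Ca2}. Another approach is to project from a node and study the
resulting conic bundle. This is how Artin and Mumford \cite{AM} found the
torsion; see also \cite{Ot}. Its absence for $\mu\geq11$ also follows from
the rationality theorem of \cite{CPS}. Here a minimal weight argument
replaces the list of codes, and a congruence modulo 8 settles the case of
ten nodes. To our knowledge these two steps and the correction to (G) are
new.

Section 1 treats the norm map. The exact sequence of sheaves used there is
the one of \cite[section 1]{En}; for related arguments on surfaces see
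\cite{vG,Sk}. Section 2 contains the generation theorem, in which the use
of general very ample divisors is also due to Endra\ss. Section 3 is
devoted to quartics and ends with the counterexample.

\section{The norm map}

Push-forward of divisors satisfies $p_*p^*=2$ and $p^*p_*=1+\tau^*$. So
$p^*$ is injective on $H^2(Y,\ZZ)$, and $\nu(L)=p_*L\bmod 2$ defines a map
$\nu\colon C/2C\to H^2(Y,\FF)$. Let $T_2$ be the subgroup of
$H^3(\tV,\ZZ)$ killed by 2.

\begin{lemma}\label{lem:norm}
The group $C$ is free, and there is an exact sequence
\[
 0\longrightarrow C/2C\overset{\nu}{\longrightarrow}\CB
 \longrightarrow T_2\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Let $j$ be the inclusion of $Y\setminus\tB$ in $Y$. The trace
$\varphi\mapsto\varphi+\varphi\circ\tau$ gives a sequence of sheaves
$0\to\FF\to p_*\FF\to j_!\FF\to0$ on $Y$, which is exact on each stalk.
As $Y$ and $\tB$ are connected and simply connected, we have
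$H^1(Y,\tB;\FF)=0$ and $H^2(Y,\tB;\FF)=\CB$. Also $H^3(Y,\FF)=0$. Hence
\begin{equation}\label{eq:trace}
 0\longrightarrow H^2(Y,\FF)\overset{p^*}{\longrightarrow}H^2(\tV,\FF)
 \overset{\mathrm{tr}}{\longrightarrow}\CB\longrightarrow0
\end{equation}
is exact. On integral classes the trace is $p_*$, because both become
$1+\tau^*$ after applying $p^*$. Now divide the first two terms of the
coefficient sequence
\[
 0\longrightarrow H^2(\tV,\ZZ)\otimes\FF\longrightarrow H^2(\tV,\FF)
 \longrightarrow T_2\longrightarrow0
\]
by $H^2(Y,\ZZ)\otimes\FF=H^2(Y,\FF)$. This gives the stated sequence.

If a nonzero multiple of $L$ lies in $I$, then $\tau^*L=L$, so
$2L=p^*p_*L$. By the injectivity in \eqref{eq:trace} we get $p_*L=2M$ for
some $M$, and thus $L=p^*M\in I$. So $C$ is free.
\end{proof}

The image of $\nu$ is the subcode $\CBd\cong\FF^d$ occurring in (G). We
call its elements \emph{split} even sets. Thus $T_2\cong\CB/\CBd$.

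\section{Generators of the class group}

The map $\nu$ has the following geometric meaning.

\begin{lemma}\label{lem:cut}
Let $T$ be an effective Weil divisor on $V$ with no component over $B$,
and let $S=\pi_*T$. Then $\tS|_{\tB}=2\tT|_R$, and $S$ is a contact
surface cutting out $\nu(\tT)$.
\end{lemma}

\begin{proof}
Restricting $p^*\tS=\tT+\tau\tT$ to $R$, where $\tau$ is the identity,
gives the first claim. Write $\sigma^*S=\tS+\sum m_PE_P$. It follows that
$S$ cuts out $\{P\mid m_P\text{ odd}\}$. This set is the class of
$\tS=p_*\tT$ modulo 2.
\end{proof}

\begin{theorem}\label{thm:gen}
Let $w_1,\dots,w_d$ be any basis of $\CBd$. There are contact surfaces
$S_i$ cutting out $w_i$ such that
\begin{itemize}
\item[i)] $S_i.B=2D_i$ and $\tS_i.\tB=2\tD_i$, with $\tD_i$ smooth;
\item[ii)] $p^*\tS_i=S_i'+\tau S_i'$ splits into two smooth surfaces, each
of which is the normalisation of $\tS_i$;
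\item[iii)] $F$, the $Q_P$ and $S_1',\dots,S_d'$ form a $\ZZ$-basis of
$H^2(\tV,\ZZ)$.
\end{itemize}
For arbitrary split surfaces $S_i$ cutting out $w_i$, the classes in
\textup{iii)} generate a subgroup of finite odd index.
\end{theorem}

\begin{proof}
By lemma~\ref{lem:norm} we have $C\cong\ZZ^d$, and the $\nu^{-1}(w_i)$
form a basis of $C/2C$. It lifts to a basis $\alpha_1,\dots,\alpha_d$ of
$C$, since $GL_d(\FF)$ is generated by elementary matrices.

As $p$ is finite, $I$ contains an ample class, so $\alpha_i$ has a very
ample representative. Let $S_i'$ be a general divisor in this class. By
Bertini's theorem $S_i'$ and $S_i'|_R$ are smooth and irreducible. The
curve $S_i'|_R$ is ample on $R$, so it is none of the $e_P$. Moreover
$\tau S_i'\neq S_i'$, for otherwise $2\alpha_i=0$. So $p$ maps $S_i'$
birationally onto the proper transform of a surface $S_i\neq B$, which
gives ii). Lemma~\ref{lem:cut} shows that $S_i$ cuts out $w_i$ and
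satisfies i). Property iii) holds by the choice of the $\alpha_i$.

For arbitrary split surfaces, lemma~\ref{lem:cut} still gives
$\nu(S_i')=w_i$. So the $S_i'$ form a basis of $C/2C$, and their
determinant with respect to a basis of $C$ is odd.
\end{proof}

Some choice is needed to get index one: carrying out the construction with
$3\alpha_1$ in place of $\alpha_1$ gives the same $w_i$ and index three.

\section{Applications to quartics}

From now on $b=4$, so $\tB$ is a K3 surface. The Euler number of $\tV$ is
$2(4+2\mu)-24$, while $b_1(\tV)=0$ and $b_2(\tV)=1+\mu+d$. This gives the
known value $b_3(\tV)=2(10-\mu+d)$ (cf.\ \cite{Cl}), and therefore
\begin{equation}\label{eq:d}
 \dim\CBd=d\geq\mu-10 .
\end{equation}
We first deal with small even sets. The equations that occur are
classical; compare \cite{Ca1,En0}.

\begin{lemma}\label{lem:eq}
Suppose that $f=g^2-qr$ with forms $g,q,r$ of degrees $2,s,4-s$, where
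$0<s<4$. Then $S=\{q=0\}$ cuts out a split even set of $2s(4-s)$ nodes.
\end{lemma}

\begin{proof}
The subscheme $\{q=y-g=0\}$ of $V$ maps isomorphically onto $S$. By
lemma~\ref{lem:cut}, $S$ cuts out a split set $w$.

Every point $P$ of $Z=\{g=q=r=0\}$ is singular on $B$, hence a node. The
quadratic part of $f$ at $P$ has rank 3, so $g,q,r$ are local coordinates
there. Thus $q$ vanishes to order one along $e_P$, and $|Z|=2s(4-s)$ by
B\'ezout's theorem. At a node $P\notin Z$ one of $q,r$ is a unit. As
$qr=g^2$ on $B$, the order of $q$ along $e_P$ is then even. So $w=Z$.
\end{proof}

\begin{lemma}\label{lem:small}
Every even set $w$ with $0<|w|<10$ is split. It has $6$ elements if it is
weakly even and $8$ if it is strictly even.
\end{lemma}

\begin{proof}
Write $sh-e_w=2L$ in $\Pic\tB$ with $s\in\{1,2\}$. Since $L.h>0$ we have
$h^2(L)=0$, and Riemann--Roch gives
\[
 h^0(L)\geq2+\frac{2s^2-|w|}{4}>\frac{s^2-1}{2}.
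\]
Hence $h^0(L)\geq s$. Let $\varepsilon$ be an equation of $e_w$. Because
$B$ is a normal hypersurface, every section of $sh$ comes from a form of
degree $s$.

If $s=1$, a nonzero section $u$ of $L$ gives a linear form
$q=\varepsilon u^2$ cutting out $w$. The plane $\{q=0\}$ meets $B$ in twice
a curve, so $f$ is a square modulo $q$. Thus $f=g^2-qr$.

If $s=2$, independent sections $u,v$ give quadratic forms
$q=\varepsilon u^2$, $g=\varepsilon uv$ and $r=\varepsilon v^2$. Then
$g^2-qr=\lambda f$ with $\lambda\in\CC$. Since $q$ cuts out
$w\neq\emptyset$, it is not a square, so it is squarefree. If $\lambda=0$,
then $q$ divides $g$ and $v/u$ is constant, which is absurd. So after
rescaling $f=g^2-qr$.

In both cases lemma~\ref{lem:eq} applies.
\end{proof}

The next lemma is the source of the torsion.

\begin{lemma}\label{lem:eight}
If $\sS$ is a split even set, then $\mu\equiv0$ or $6\pmod 8$.
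\end{lemma}

\begin{proof}
Choose $L\in\Pic\tV$ such that $p_*L=sH-\sum m_PE_P$ with all $m_P$ odd,
and put $\Lambda=L-\tau^*L$. On $Q_P\cong\PP_1\times\PP_1$ the involution
exchanges the rulings, and $L+\tau^*L$ has bidegree $(m_P,m_P)$. So
$\Lambda$ has bidegree $(n_P,-n_P)$ with $n_P$ odd. Now $\Lambda$ is
trivial on $R\sim2F-\sum Q_P$, whence
\[
 0=\Lambda^2.R=2\Lambda^2.F+2\sum n_P^2 .
\]
The surface $F$ is a smooth double plane with $K_F=-F|_F$. We have
$F^3=2$, $L.F^2=s$ and $\Lambda|_F=(2L-sF)|_F$. Riemann--Roch on $F$ shows
that $L^2.F\equiv s\pmod2$. Therefore
\[
 \mu\equiv\sum n_P^2=-\Lambda^2.F=2s^2-4L^2.F\equiv-2s^2\pmod 8.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:quartic}
Let $B$ be a nodal quartic. Then $H^*(\tV,\ZZ)$ has nonzero 2-torsion if
and only if $\mu=10$ and $\CB=\{0,\sS\}$. In that case the 2-torsion has
rank 2.
\end{theorem}

\begin{proof}
As $\tV$ is simply connected, Poincar\'e duality shows that only $H^3$ and
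$H^4$ can have torsion, and that their torsion subgroups are isomorphic.
So by lemma~\ref{lem:norm} the rank in question is $2\dim\CB/\CBd$. If
$\mu=10$ and $\CB=\{0,\sS\}$, then $\CBd=0$ by lemma~\ref{lem:eight}, and
the rank is 2.

Conversely, suppose that some even set is not split, and choose such a set
$w$ with $|w|$ minimal. By lemma~\ref{lem:small} we have $|w|\geq10$.
Assume that $\mu\geq11$, and take a set $N$ of eleven nodes, at least ten
of them in $w$. To be contained in $N$ imposes $\mu-11$ linear conditions
on an even set, so by \eqref{eq:d} there is a nonempty split set
$u\subseteq N$. It has at least six elements by lemma~\ref{lem:small}, and
at most one of them lies outside $w$. Hence $w+u$ is smaller than $w$ and
is not split, a contradiction.

So $\mu=10$ and $w=\sS$. If there were an even set $u\neq0,\sS$, then $u$
and its complement would both be split by lemma~\ref{lem:small}, and so
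would their sum $w$. Thus $\CB=\{0,\sS\}$.
\end{proof}

\begin{remark}
The count above is that of the redundancy bound for the covering radius of
a linear code. Endra\ss\ uses \eqref{eq:d} for one entry of his list, with
$\mu=11$. Even sets that are minimal under inclusion appear in
Kuznetsova's work on sextics \cite{Ku}.
\end{remark}

It remains to show that theorem~\ref{thm:gen} cannot be improved to (G).
We use a classical surface, the Hessian of a one-nodal cubic in Sylvester
form.

\begin{proposition}\label{prop:counter}
In $\PP_3=\{x_0+\dots+x_4=0\}\subset\PP_4$ let $B$ be given by
\[
 f=x_0x_1x_2x_3x_4\sum_{i=0}^4\frac{c_i}{x_i},\qquad
 (c_0,\dots,c_4)=(16,1,1,1,1).
\]
Then $B$ is an 11-nodal quartic with $d=1$, but every prime divisor of
$\tV$ whose image in $\PP_3$ is a normal surface has its class in $I$. In
particular \textup{(G)} fails for $B$.
\end{proposition}

\begin{proof}
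\emph{The nodes.} At a singular point with no vanishing coordinate,
$c_i/x_i^2$ is independent of $i$. Together with $\sum x_i=0$ this leaves
only $(-4:1:1:1:1)$. Putting $x_0=-4$ and $x_i=1+t_i$ with
$t_1+\dots+t_4=0$, we find that $\sum c_i/x_i$ begins with $\sum t_i^2$.
So this point is a node. No point of $B$ has exactly one vanishing
coordinate. Where exactly $x_i,x_j$ vanish, the linear part of $f$ is a
nonzero multiple of $c_ix_j+c_jx_i$, so $B$ is smooth. At the ten points
$x_i=x_j=x_k=0$ the leading part of $f$ is a nonzero multiple of
$c_ix_jx_k+c_jx_ix_k+c_kx_ix_j$. So these points are nodes, and we call
their set $w$.

\emph{The code.} The plane $x_i=0$ meets $B$ in the four lines
$\ell_{ij}=\{x_i=x_j=0\}$, $j\neq i$. Hence $x_0x_1x_2x_3x_4$ has divisor
$2\sum_{i<j}\tilde\ell_{ij}+3e_w$ on $\tB$, and $w$ is weakly even. Suppose
that $u\neq0,w$ is even. As $\mu=11$, we have $|u|+|u+w|\leq12$. By
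lemma~\ref{lem:small} both $u$ and $u+w$ have six elements and are weakly
even. Then their sum $w$ is strictly even, which is false. So
$\CB=\{0,w\}$, and $d=1$ by \eqref{eq:d}.

\emph{Normal surfaces.} Let $T\subset V$ be a prime divisor whose image
$S=\{q=0\}$ is normal. If $S=B$ or if $S$ does not split, then $\tT$ is
$R$ or $p^*\tS$, and its class lies in $I$. Otherwise $T\to S$ is finite
and birational, hence an isomorphism. So $y|_T$ is a section of
$\OO_S(2)$, and it lifts to a quadratic form $g$ on $\PP_3$. This gives
$f=g^2-qr$, with $r\neq0$ since $f$ is not a square. There is no even set
of six or eight nodes, so lemma~\ref{lem:eq} forces $\deg q=4$. Thus $r$
is constant, and $T$ is the Cartier divisor $\{y=g\}$ on $V$. Consequently
$\tT\sim2F-\sum k_PQ_P$ for some integers $k_P$, and this class lies in
$I$.

Finally, a surface $S\subset\PP_3$ with $\tS$ smooth has isolated
singularities and is therefore normal. So the classes allowed in (G) span
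only $I$, which has rank 12, whereas $H^2(\tV,\ZZ)$ has rank 13.
\end{proof}

\begin{remark}
The proof of \cite[proposition 2.2]{En} takes a general sufficiently ample
divisor $T\subset\tV$ and asserts that $p$ embeds it away from $R$. But the
curve $T\cap\tau T$ need not lie in $R$, and $p$ identifies its remaining
points in pairs. They form a double curve of $\tS$.
\end{remark}

\end{document}
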